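\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\mc}{\mathcal}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\numberwithin{equation}{section}

\title[Stable blowup via the Fourier transform]{Stable blowup for the critical wave equation via the Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Donninger's theorem that the ODE blowup of the quintic wave equation in three dimensions is stable under radial perturbations in the energy space. The linear theory is reduced to one pointwise bound, which follows from the spatial Fourier transform and an elementary ODE estimate. Similarity coordinates, spectral theory, and oscillatory integrals are not needed.
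\end{abstract}

\maketitle

\section{Introduction}

\noindent The simplest way for a solution of a focusing wave equation to break down is to follow the underlying ordinary differential equation. For the energy-critical problem
\begin{equation}
\label{eq:main}
\left\{
\begin{array}{l}
(\partial_t^2-\Delta_x)u(t,x)=u(t,x)^5\\
u[0]=(f,g)
\end{array}
\right.
\end{equation}
with $x\in\R^3$ and $u[t]:=(u(t,\cdot),\partial_tu(t,\cdot))$, this mechanism is exhibited by the family
\[ u^T(t,x)=c_3(T-t)^{-\frac12},\qquad c_3:=(\tfrac34)^\frac14,\qquad T>0. \]
Donninger \cite{Don17} proved that this family is stable under small radial perturbations in $H^1\times L^2$. This regularity is critical for the scaling
\begin{equation}
\label{eq:scaling}
u(t,x)\mapsto \lambda^{-\frac12}u(\tfrac t\lambda,\tfrac x\lambda),\qquad\lambda>0,
\end{equation}
and the difficulty is to obtain Strichartz estimates, up to the blowup time, for the linearized operator $\partial_t^2-\Delta_x-\frac{15}{4}(T-t)^{-2}$. In \cite{Don17} they are derived from a detailed construction of the resolvent in similarity coordinates.

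We stay in the original coordinates, where the potential does not depend on $x$ and the spatial Fourier modes decouple. The main point is that all growing modes are nearly constant across the backward lightcone, so that they add up to a single function of $t$, up to an error that is controlled by Hilbert's inequality. This leads to a short and self-contained proof of the following result, which is \cite[Theorem 1.1]{Don17}.

\begin{theorem}
\label{thm:main}
There are $M\geq1$ and $\delta_0>0$ with the following property. Let $\delta\in(0,\delta_0]$ and suppose that the radial data $(f,g)$ satisfy
\[ \|(f,g)-u^1[0]\|_{H^1\times L^2(\B^3_{1+\delta})}\leq\tfrac{\delta}{M}. \]
Then $T:=T_{f,g}(0)$, the blowup time at the origin, lies in $[1-\delta,1+\delta]$. Moreover, Eq.~\eqref{eq:main} has a unique energy-class solution $u$ in the lightcone $\Gamma_T$, and
\begin{equation}
\label{eq:result}
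\int_0^T\left[\frac{\|u(t,\cdot)-u^T(t,\cdot)\|_{L^\infty(\B^3_{T-t})}}{\|u^T(t,\cdot)\|_{L^\infty(\B^3_{T-t})}}\right]^2\frac{\mathrm{d}t}{T-t}\leq c_3^{-2}\delta^2.
\end{equation}
\end{theorem}

\subsection{Energy-class solutions in lightcones}
All functions of $x$ are radial, and we write them as functions of $r=|x|$. The solution of $(\partial_t^2-\Delta_x)u=F$, $u[0]=(f,g)$, is
\begin{equation}
\label{eq:Duhamel}
\mc W(f,g,F)(t):=\cos(t|\nabla|)f+\frac{\sin(t|\nabla|)}{|\nabla|}g+\int_0^t\frac{\sin((t-\sigma)|\nabla|)}{|\nabla|}F(\sigma)\d\sigma.
\end{equation}
In radial symmetry this is d'Alembert's formula
\begin{equation}
\label{eq:dAlembert}
\begin{split}
\mc W(f,g,F)(t,r)&=\frac1{2r}\int_{t-r}^{t+r}\big(\partial_\rho[\rho f(|\rho|)]+\rho g(|\rho|)\big)\d\rho\\
&\quad+\frac1{2r}\int_0^t\int_{|t-\sigma-r|}^{t-\sigma+r}\rho F(\sigma,\rho)\d\rho\d\sigma.
\end{split}
\end{equation}
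If $(t,r)$ lies in the lightcone
\[ \Gamma_T:=\{(t,r):0\leq t<T,\ 0\leq r\leq T-t\}, \]
then Eq.~\eqref{eq:dAlembert} involves only the values of $(f,g)$ on $\B^3_T$ and those of $F$ on $\Gamma_T$. We use it to define $\mc W$ for functions that are given only there.

\begin{definition}
\label{def:sol}
Let $(f,g)\in H^1_{\mathrm{loc}}\times L^2_{\mathrm{loc}}(\R^3)$ be radial. A radial function $u$ is an \emph{energy-class solution} of Eq.~\eqref{eq:main} in $\Gamma_T$ if
\[ t\mapsto\big(u(t,(T-t)\,\cdot),(\partial_tu)(t,(T-t)\,\cdot)\big) \]
is continuous from $[0,T)$ to $H^1\times L^2(\B^3)$ and $u=\mc W(f,g,u^5)$ in $\Gamma_T$. The \emph{blowup time at the origin} $T_{f,g}(0)$ is the supremum of all $T>0$ for which such a solution exists, and $0$ if there is no such $T$.
\end{definition}

This is the notion of \cite{Don17} written in the coordinates $(t,r)$, since the free semigroup used there is the free wave propagator in similarity coordinates. It does not matter in which sense the Duhamel integral is required to converge. We prove uniqueness assuming only the pointwise identity \eqref{eq:dAlembert}. On the other hand, the solution we construct satisfies $1_{\Gamma_T}u^5\in L^1((0,T'),L^2(\R^3))$ for all $T'<T$, so Duhamel's formula holds for the pair $u[t]$ with a Bochner integral in the energy space.

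\subsection{Related work}
The relevance of $u^T$ for generic blowup was observed numerically by Bizo\'n, Chmaj, and Tabor \cite{BizChmTab04}. Stability above the critical regularity was established by Donninger and Sch\"orkhuber \cite{DonSch12,DonSch14} and, for all powers and dimensions, by Ostermann \cite{Ost24}. Kadar and Li \cite{KadLi26} describe the whole blowup surface for very regular data.

At the critical regularity, the method of \cite{Don17} was carried over to five dimensions by Donninger and Rao \cite{DonRao20} and to wave maps by Donninger and Wallauch \cite{DonWal22}. Bringmann \cite{Bri20} treated random perturbations. Wallauch \cite{Wal22,Wal24} developed the method in all dimensions, and both of his papers cover the three-dimensional stability result. The proofs in \cite{Don17,Wal22,Wal24}, which are the only ones known to us, analyze the spectrum of the linearized generator, construct its resolvent by ODE asymptotics, and estimate the oscillatory integrals produced by Laplace inversion.

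Several of our ingredients are borrowed. The use of the $L^2L^\infty$ endpoint for the nonlinearity comes from \cite{Don17}. So does the scheme of removing the unstable mode and then adjusting the blowup time, which was used earlier in \cite{DonSch12}. The endpoint estimate for free radial waves and its proof are due to Klainerman and Machedon \cite{KlaMac93}, and our uniqueness proof is a weighted pointwise estimate in the style of John \cite{Joh79}. Treating the zones $|\xi|(T-t)\geq1$ and $|\xi|(T-t)\leq1$ separately is a standard technique for linear wave equations with time-dependent mass, see e.g.~\cite{DelKinRei07,BohRei12,Wir15}. Our contribution is the pointwise bound of Proposition \ref{prop:point} and the observation that it replaces the resolvent analysis.

\subsection{Outline of the proof}
By scaling we work in $\Gamma_1$, and we write $s=1-t$.
\begin{itemize}
\item The linearized equation has the solution $h=s^{-\frac32}$, which comes from the time translation symmetry. We need Strichartz estimates modulo multiples of $h$.
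\item We subtract the free wave from a solution of the linearized equation. The mode of frequency $k$ of the difference is governed by an ODE in $z=ks$. Relative to the size $A(k)$ of the data, it is $O(z^{-1})$ for $z\geq1$, and it is a multiple of $z^{-\frac32}$ plus $O(1)$ for $z\leq1$.
\item In the lightcone we have $\frac{\sin(kr)}{kr}=1+O(z^2)$. Hence the singular parts of all modes sum to a multiple of $h$, and the remainder is bounded by $\int_0^\infty\frac{A(k)}{1+ks}\d k$. The Strichartz estimates follow at once.
\item A contraction argument solves the nonlinear equation after the data have been changed by a multiple of $h[0]$. The intermediate value theorem provides a blowup time for which no change is necessary.
\end{itemize}

\subsection{Additional remarks}
Apart from basic facts on Sobolev spaces and the free wave equation, the only external result we use is the $L^2(\R)$-boundedness of the Hardy--Littlewood maximal operator. The proof of Theorem \ref{thm:main} needs no energy bound near the blowup time and is complete at the end of Section \ref{sec:nonlinear}. Such a bound is nevertheless a by-product, as we show in Section \ref{sec:energy}. Our argument uses that the potential is independent of $x$. Unlike the resolvent method, it does not apply to general self-similar potentials.

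\subsection{Notation}
Functions are real-valued, $\B^3_R$ is the open ball of radius $R$ about $0\in\R^3$, and $\B^3:=\B^3_1$. The constants in $\lesssim$ and $O(\cdot)$ are absolute. We abbreviate
\[ s:=1-t,\qquad V(t):=5(u^1)^4=\tfrac{15}{4}s^{-2},\qquad h(t):=s^{-\frac32}, \]
so that $h''=Vh$ and $h[0]=(1,\frac32)$. The radial elements of $H^1\times L^2(\R^3)$ form the space $\mc H$, and the radial triples $(f,g,F)\in\mc H\times L^1((0,1),L^2(\R^3))$ form the space $\mc D$, with the sum norm. Finally, $\mc X$ is the Banach space of radial measurable functions on $\Gamma_1$ for which
\[ \|v\|_{\mc X}:=\left(\int_0^1\|v(t,\cdot)\|_{L^\infty(\B^3_{1-t})}^2\d t\right)^\frac12+\operatorname*{ess\,sup}_{0<t<1}\|v(t,\cdot)\|_{L^6(\B^3_{1-t})} \]
is finite, and $\mc X_\delta:=\{v\in\mc X:\|v\|_{\mc X}\leq\delta\}$.

\section{The Cauchy problem}

\subsection{Uniqueness}
Radial functions satisfy $r^\frac12|\varphi(r)|\lesssim\|\varphi\|_{H^1(\B^3)}$ for $0<r\leq1$. If $u$ is an energy-class solution in $\Gamma_T$ and $T'<T$, then the functions $u(t,(T-t)\,\cdot)$, $t\in[0,T']$, form a compact subset of $H^1(\B^3)$. They can therefore be approximated to any accuracy by finitely many smooth radial functions. Hence, for every $\eta>0$ there is a $C=C(u,T',\eta)$ such that
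\begin{equation}
\label{eq:radial}
|u(t,r)|\leq\eta r^{-\frac12}+C,\qquad 0\leq t\leq T',\quad 0<r\leq T-t.
\end{equation}

\begin{lemma}
\label{lem:unique}
Let $u$ and $\tilde u$ be energy-class solutions with the same data in $\Gamma_T$ and $\Gamma_{\tilde T}$, respectively, where $T\leq\tilde T$. Then $u=\tilde u$ in $\Gamma_T$.
\end{lemma}

\begin{proof}
Fix $T'<T$. For $t\leq T'$, let $m(t)$ be the supremum of $\rho^\frac12|u-\tilde u|(\sigma,\rho)$ over all $(\sigma,\rho)\in\Gamma_T$ with $\sigma\leq t$ and $\rho>0$. By Eq.~\eqref{eq:radial} with $\eta$ small, $m$ is bounded and
\[ \rho|u^5-\tilde u^5|(\sigma,\rho)\leq\rho\big(\tfrac18\rho^{-2}+C\big)|u-\tilde u|(\sigma,\rho)\leq\tfrac18\rho^{-\frac32}m(t)+CT^\frac12m(\sigma). \]
In the double integral in Eq.~\eqref{eq:dAlembert}, the variable $\rho$ ranges over an interval of length at most $2r$ if $\sigma$ is fixed. If $\rho$ is fixed, then $|r-\rho|\leq t-\sigma\leq r+\rho$, which is an interval of length $2\min\{r,\rho\}$. Since $\int_0^\infty\min\{r,\rho\}\rho^{-\frac32}\d\rho=4r^\frac12$, we obtain
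\[ |u-\tilde u|(t,r)\leq\tfrac12r^{-\frac12}m(t)+CT^\frac12\int_0^tm(\sigma)\d\sigma. \]
Thus $m(t)\leq\frac12m(t)+CT\int_0^tm(\sigma)\d\sigma$, and $m=0$ by Gronwall's inequality.
\end{proof}

\subsection{The free evolution}
We recall the argument of \cite{KlaMac93}.

\begin{lemma}
\label{lem:free}
We have $\|\mc W(f,g,F)\|_{\mc X}\lesssim\|(f,g,F)\|_{\mc D}$ for all $(f,g,F)\in\mc D$.
\end{lemma}

\begin{proof}
Let $F=0$ and $\varphi(\rho):=\partial_\rho[\rho f(|\rho|)]+\rho g(|\rho|)$. Hardy's inequality gives $\|\varphi\|_{L^2(\R)}\lesssim\|(f,g)\|_{\mc H}$. By Eq.~\eqref{eq:dAlembert}, $\sup_{r>0}|\mc W(f,g,0)(t,r)|$ is at most the maximal function of $\varphi$ at $t$, and this yields the bound in $L^2(\R)L^\infty(\R^3)$. The bound in $L^\infty(\R)L^6(\R^3)$ follows from energy conservation and Sobolev embedding. For general $F$, apply these bounds and Minkowski's inequality to the integral in Eq.~\eqref{eq:Duhamel}.
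\end{proof}

\subsection{Fourier representation of the linearized evolution}
For $(f,g,F)\in\mc D$ we consider the equation $(\partial_t^2-\Delta_x-V)w=F$, $w[0]=(f,g)$, on $[0,1)\times\R^3$, that is,
\begin{equation}
\label{eq:lin}
w=\mc W(f,g,F+Vw).
\end{equation}
As $V$ is bounded on compact subintervals of $[0,1)$, Picard iteration produces a unique solution $w\in C([0,1),H^1(\R^3))\cap C^1([0,1),L^2(\R^3))$. We split it as
\[ w=w_0+w_1,\qquad w_0:=\mc W(f,g,F),\qquad w_1=\mc W(0,0,V(w_1+w_0)). \]

We normalize the radial Fourier transform by $\hat\varphi(k):=\frac{2k}{\pi}\int_0^\infty r\varphi(r)\sin(kr)\d r$. Then
\[ \varphi(r)=\int_0^\infty\hat\varphi(k)j(kr)\d k,\qquad j(x):=\frac{\sin x}{x}, \]
with absolute convergence if $\varphi\in H^1(\R^3)$ and $r>0$. The operator $|\nabla|$ becomes multiplication by $k$, and Plancherel's theorem reads
\begin{equation}
\label{eq:Plancherel}
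\|\nabla\varphi\|_{L^2(\R^3)}=\sqrt2\,\pi\|\hat\varphi\|_{L^2(0,\infty)},\qquad
\|\varphi\|_{L^2(\R^3)}=\sqrt2\,\pi\|k^{-1}\hat\varphi\|_{L^2(0,\infty)}.
\end{equation}
From Eqs.~\eqref{eq:Duhamel} and \eqref{eq:Plancherel} and Minkowski's inequality we read off
\begin{equation}
\label{eq:A}
\begin{gathered}
|\hat w_0(t,k)|\leq A(k):=|\hat f(k)|+\frac{|\hat g(k)|}{k}+\int_0^1\frac{|\hat F(\sigma,k)|}{k}\d\sigma,\\
\|A\|_{L^2(0,\infty)}\lesssim\|(f,g,F)\|_{\mc D}.
\end{gathered}
\end{equation}
For almost every $k$, the function $\hat w_0(\cdot,k)$ is continuous, and $\hat w_1(\cdot,k)$ is the solution of $(\partial_t^2+k^2)\hat w_1=V(\hat w_1+\hat w_0)$ with zero data at $t=0$. We set $z:=ks$ and write $y(z):=\hat w_1(t,k)$ and $q(z):=\hat w_0(t,k)$. Then
\begin{equation}
\label{eq:ode}
y''+y=\tfrac{15}{4}z^{-2}(y+q)\quad\text{on }(0,k],\qquad y(k)=y'(k)=0.
\end{equation}

\section{Strichartz estimates}

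\noindent The following theorem is all we need to know about the linearized equation. It plays the role of \cite[Theorem 4.1]{Don17}.

\begin{theorem}
\label{thm:strich}
There is a linear functional $a:\mc D\to\R$ such that the solution $w$ of Eq.~\eqref{eq:lin} satisfies
\[ \|w-a(f,g,F)h\|_{\mc X}+|a(f,g,F)|\lesssim\|(f,g,F)\|_{\mc D} \]
for all $(f,g,F)\in\mc D$.
\end{theorem}

\subsection{A single frequency}

\begin{lemma}
\label{lem:ode}
Let $k>0$ and $\kappa:=\min\{1,k\}$. Suppose that $y$ solves Eq.~\eqref{eq:ode}, where $q$ is continuous and $|q|\leq A$ for a constant $A$. Then $b:=\lim_{z\to0+}z^\frac32y(z)$ exists, $|b|\lesssim\kappa^\frac32A$, and
\begin{align}
|y(z)|+|y'(z)|&\lesssim z^{-1}A&&\text{if }1\leq z\leq k,\label{eq:high}\\
|y(z)-bz^{-\frac32}|&\lesssim A&&\text{if }0<z\leq\kappa.\label{eq:low}
\end{align}
\end{lemma}

\begin{proof}
We may assume $A=1$. The function $E:=|y'+\mathrm{i}y|$ satisfies
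\[ E(z)\leq\tfrac{15}{4}\int_z^k\zeta^{-2}[E(\zeta)+1]\d\zeta. \]
Gronwall's inequality gives $E(z)+1\leq e^{\frac{15}{4z}}$, which implies Eq.~\eqref{eq:high}.

For $z\leq\kappa$ we set $Y:=z^\frac32y$. Then Eq.~\eqref{eq:ode} takes the form
\[ (z^{-3}Y')'=-z^{-3}Y+\tfrac{15}{4}z^{-\frac72}q. \]
The values $Y(\kappa)$ and $Y'(\kappa)$ vanish if $k\leq1$, and they are $O(1)$ by Eq.~\eqref{eq:high} if $k>1$. With $\mu(z):=\max_{[z,\kappa]}|Y|$, integration over $[z,\kappa]$ therefore yields
\[ |Y'(z)|\leq Cz^\frac12+\tfrac12z\mu(z) \]
with an absolute constant $C$. A second integration gives $\mu(z)\leq C'\kappa^\frac32+\frac14\mu(z)$. Hence
\begin{equation}
\label{eq:Y}
|Y(z)|\lesssim\kappa^\frac32,\qquad|Y'(z)|\lesssim z^\frac12.
\end{equation}
Consequently, $b=Y(0+)$ exists, $|b|\lesssim\kappa^\frac32$, and $|Y(z)-b|\lesssim z^\frac32$, which is Eq.~\eqref{eq:low}.
\end{proof}

\subsection{The pointwise bound}
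We apply Lemma \ref{lem:ode} to $y(z)=\hat w_1(t,k)$, with $A=A(k)$ from Eq.~\eqref{eq:A}. The limit $b=b(k)$ is measurable in $k$ and linear in $(f,g,F)$, and $k^{-\frac32}|b(k)|\lesssim\min\{1,k^{-\frac32}\}A(k)$. Thus, by Cauchy--Schwarz,
\begin{equation}
\label{eq:a}
a=a(f,g,F):=\int_0^\infty k^{-\frac32}b(k)\d k\qquad\text{satisfies}\qquad|a|\lesssim\|A\|_{L^2(0,\infty)}.
\end{equation}

\begin{proposition}
\label{prop:point}
For $0<r\leq s=1-t\leq1$ we have
\[ |w_1(t,r)-ah(t)|\lesssim Q(s):=\int_0^\infty\frac{A(k)}{1+ks}\d k. \]
\end{proposition}

\begin{proof}
With $z=ks$, the definition of $a$ gives
\begin{equation}
\label{eq:rep}
w_1(t,r)-ah(t)=\int_0^\infty\big[y(z)j(kr)-bz^{-\frac32}\big]\d k,
\end{equation}
where $y$ and $b$ depend on $k$. If $z\geq1$, both terms in the bracket are $O(z^{-1}A(k))$ by Lemma \ref{lem:ode} and $|j|\leq1$. If $z\leq1$, we write the bracket as
\[ \big(y(z)-bz^{-\frac32}\big)j(kr)+bz^{-\frac32}\big(j(kr)-1\big). \]
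This is $O(A(k))$ by Eq.~\eqref{eq:low} and because $|j(kr)-1|\leq(kr)^2\leq z^2$ in the lightcone.
\end{proof}

\subsection{Proof of Theorem \ref{thm:strich}}
The Cauchy--Schwarz inequality gives $s^\frac12Q(s)\leq\|A\|_{L^2(0,\infty)}$. Furthermore, $Q(s)=\int_0^\infty s^{-1}A(z/s)\frac{\mathrm{d}z}{1+z}$, and Minkowski's inequality yields Hilbert's inequality
\[ \|Q\|_{L^2(0,\infty)}\leq\|A\|_{L^2(0,\infty)}\int_0^\infty\frac{z^{-\frac12}}{1+z}\d z=\pi\|A\|_{L^2(0,\infty)}. \]
Since $\|1\|_{L^6(\B^3_s)}\lesssim s^\frac12$, Proposition \ref{prop:point} implies $\|w_1-ah\|_{\mc X}\lesssim\|A\|_{L^2(0,\infty)}$. The theorem now follows from Eqs.~\eqref{eq:A} and \eqref{eq:a} and from Lemma \ref{lem:free}, applied to $w_0$.\qed

\section{The nonlinear problem}
\label{sec:nonlinear}

\noindent For $v\in\mc X$ we set
\[ N(v):=(u^1+v)^5-(u^1)^5-Vv\quad\text{in }\Gamma_1 \]
and $N(v):=0$ outside $\Gamma_1$. Then
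\[ |N(v)-N(\tilde v)|\lesssim\big((u^1)^3+|v|^3+|\tilde v|^3\big)\big(|v|+|\tilde v|\big)|v-\tilde v|. \]
The norm $\|u^1(t,\cdot)\|_{L^6(\B^3_{1-t})}$ does not depend on $t$. We place the first factor in $L^\infty L^2$ and the other two in $L^2L^\infty$ to obtain
\begin{equation}
\label{eq:N}
\|N(v)-N(\tilde v)\|_{L^1((0,1),L^2(\R^3))}\lesssim\delta\|v-\tilde v\|_{\mc X}
\end{equation}
for all $v,\tilde v\in\mc X_\delta$ and $\delta\leq1$.

\subsection{Solutions with modified data}

\begin{lemma}
\label{lem:fixed}
There is a $C_0\geq1$ such that the following holds if $0<\delta\leq\frac1{2C_0}$. To every $(f,g)\in\mc H$ with $\|(f,g)\|_{\mc H}\leq\frac{\delta}{2C_0}$ one can assign $v\in\mc X_\delta$ and $\alpha(f,g)\in\R$ such that $u^1+v$ is an energy-class solution in $\Gamma_1$ with data
\[ u^1[0]+(f,g)-\alpha(f,g)h[0]. \]
The function $\alpha$ is continuous, and $|\alpha(f,g)|\leq C_0(\|(f,g)\|_{\mc H}+\delta^2)$.
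\end{lemma}

\begin{proof}
For $v\in\mc X_\delta$, let $w$ solve Eq.~\eqref{eq:lin} with $F=N(v)$, and set
\[ K_{f,g}(v):=w-a(f,g,N(v))h. \]
By Theorem \ref{thm:strich}, linearity, and Eq.~\eqref{eq:N}, there is an absolute constant $C_0\geq1$ with
\begin{equation}
\label{eq:contraction}
\begin{split}
\|K_{f,g}(v)-K_{\tilde f,\tilde g}(\tilde v)\|_{\mc X}&+|a(f,g,N(v))-a(\tilde f,\tilde g,N(\tilde v))|\\
&\leq C_0\|(f-\tilde f,g-\tilde g)\|_{\mc H}+C_0\delta\|v-\tilde v\|_{\mc X}.
\end{split}
\end{equation}
Since $K_{0,0}(0)=0$ and $C_0\delta\leq\frac12$, the map $K_{f,g}$ is a contraction of $\mc X_\delta$ into itself. Let $v$ be its fixed point and $\alpha=\alpha(f,g):=a(f,g,N(v))$. Eq.~\eqref{eq:contraction} shows that $v$, and then $\alpha$, is Lipschitz in $(f,g)$. It also gives the stated bound on $\alpha$.

In $\Gamma_1$ we have $u:=u^1+v=w+\theta$, where $\theta:=u^1-\alpha h$ is a smooth function of $t$ alone. The regularity of $w$ and the strong continuity of dilations give the continuity required in Definition \ref{def:sol}. Finally, we add $\theta=\mc W(\theta(0),\theta'(0),\theta'')$ to Eq.~\eqref{eq:lin}. This shows that $u$ satisfies Duhamel's formula in $\Gamma_1$ with the stated data and the source
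\[ N(v)+Vw+(u^1)^5-\alpha Vh=N(v)+Vv+(u^1)^5=u^5. \]
Note that this source belongs to $L^1L^2$ on $\Gamma_1\cap\{t\leq T'\}$ for every $T'<1$.
\end{proof}

\subsection{Choice of the blowup time}

\begin{lemma}
\label{lem:T}
There are $M\geq1$ and $\delta_0>0$ such that the following holds. If $\delta$ and $(f,g)$ are as in Theorem \ref{thm:main}, then there exist $T\in[1-\delta,1+\delta]$ and $v\in\mc X_\delta$ such that $u^1+v$ is an energy-class solution in $\Gamma_1$ with data $(T^\frac12f(T\,\cdot),T^\frac32g(T\,\cdot))$.
\end{lemma}

\begin{proof}
Let $\delta\leq\frac12$. We extend $(f,g)-u^1[0]$ from $\B^3_{1+\delta}$ to a pair $(f_*,g_*)\in\mc H$ with $\|(f_*,g_*)\|_{\mc H}\lesssim\frac\delta M$. For $T\in[1-\delta,1+\delta]$ we set
\begin{gather*}
\beta(T):=c_3(T^\frac12-1),\qquad\gamma(T):=\tfrac12c_3(T^\frac12-1)^2(T^\frac12+2),\\
(f_T,g_T):=\big(T^\frac12f_*(T\,\cdot),\ T^\frac32g_*(T\,\cdot)+\gamma(T)1_{\B^3}\big).
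\end{gather*}
Since $u^1[0]=(c_3,\frac12c_3)$ and $h[0]=(1,\frac32)$, we have
\begin{equation}
\label{eq:data}
\big(T^\frac12f(T\,\cdot),T^\frac32g(T\,\cdot)\big)=u^1[0]+(f_T,g_T)+\beta(T)h[0]\quad\text{on }\B^3.
\end{equation}
The map $T\mapsto(f_T,g_T)\in\mc H$ is continuous, and $\|(f_T,g_T)\|_{\mc H}\lesssim\frac\delta M+\delta^2$. Hence, if $M$ is large and $\delta_0$ is small, Lemma \ref{lem:fixed} applies to $(f_T,g_T)$, and $T\mapsto\alpha(f_T,g_T)$ is a continuous function with $|\alpha(f_T,g_T)|<\frac13c_3\delta$. On the other hand, $\pm\beta(1\pm\delta)\geq\frac13c_3\delta$. By the intermediate value theorem there is a $T\in[1-\delta,1+\delta]$ with $\beta(T)=-\alpha(f_T,g_T)$. For this $T$, the solution from Lemma \ref{lem:fixed} has the data \eqref{eq:data}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Take $T$ and $v$ from Lemma \ref{lem:T}. By the symmetry \eqref{eq:scaling},
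\[ u(t,r):=u^T(t,r)+T^{-\frac12}v(\tfrac tT,\tfrac rT) \]
is an energy-class solution in $\Gamma_T$ with data $(f,g)$, and it is unique by Lemma \ref{lem:unique}. Moreover,
\begin{equation}
\label{eq:final}
\int_0^T\|u(t,\cdot)-u^T(t,\cdot)\|_{L^\infty(\B^3_{T-t})}^2\d t=\int_0^1\|v(t,\cdot)\|_{L^\infty(\B^3_{1-t})}^2\d t\leq\delta^2.
\end{equation}
This is Eq.~\eqref{eq:result} because $(T-t)(u^T)^2=c_3^2$.

It remains to show that $T=T_{f,g}(0)$. By definition, $T\leq T_{f,g}(0)$. Suppose that there is a solution $\tilde u$ in $\Gamma_{\tilde T}$ for some $\tilde T>T$. Then $u=\tilde u$ in $\Gamma_T$ by Lemma \ref{lem:unique}. We apply Eq.~\eqref{eq:radial} to $\tilde u$ with $T'=T$ and $\eta=\frac12c_3$ and let $r\to T-t$. This gives
\[ \|u(t,\cdot)-u^T(t,\cdot)\|_{L^\infty(\B^3_{T-t})}\geq\tfrac12c_3(T-t)^{-\frac12}-C \]
for all $t<T$, which contradicts Eq.~\eqref{eq:final}.\qed

\section{Convergence in the energy norm}
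\label{sec:energy}

\noindent This section is not needed for Theorem \ref{thm:main}. It recovers the uniform energy bound that is obtained in the course of the proof in \cite{Don17}, and it adds convergence.

\begin{proposition}
In the setting of Theorem \ref{thm:main}, the norm $\|\nabla_{t,x}(u-u^T)(t,\cdot)\|_{L^2(\B^3_{T-t})}$ is $O(\delta)$ on $[0,T)$ and tends to $0$ as $t\to T-$.
\end{proposition}

\begin{proof}
The norm is scale-invariant, so we consider $v=w_0+(w_1-ah)$ in $\Gamma_1$. This function comes from the triple $(f_T,g_T,N(v))$, which has norm $O(\delta)$ in $\mc D$. The claim holds for $w_0$ because $\nabla_{t,x}w_0\in C([0,1],L^2(\R^3))$, with norm $O(\delta)$.

For $w_1-ah$ we differentiate Eq.~\eqref{eq:rep} and then split the integral at $z=1$. By Eqs.~\eqref{eq:high} and \eqref{eq:Plancherel}, the part $z\geq1$ of $\nabla_{t,x}w_1$ has $L^2(\R^3)$-norm $O(\|A\|_{L^2(1/s,\infty)})$. The part $z\geq1$ of $ah'$ is $O(s^{-1}Q(s))$. For $z\leq1$, the bracket in Eq.~\eqref{eq:rep} equals $P:=z^{-\frac32}[Y(z)j(kr)-b]$, and we know that $P=O(A(k))$. By Eq.~\eqref{eq:Y} and $|j'(kr)|\lesssim z$, the quantities
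\[ s\partial_rP=z^{-\frac12}Y(z)j'(kr),\qquad s\partial_sP=-\tfrac32P+z^{-\frac12}Y'(z)j(kr) \]
are $O(A(k))$ as well. So the part $z\leq1$ is also $O(s^{-1}Q(s))$ in the lightcone, and
\[ \|\nabla_{t,x}(w_1-ah)(t,\cdot)\|_{L^2(\B^3_s)}\lesssim\|A\|_{L^2(1/s,\infty)}+s^\frac12Q(s)\lesssim\|A\|_{L^2(0,\infty)}\lesssim\delta. \]
The middle expression tends to $0$ as $s\to0+$, since $s^\frac12Q(s)\leq s^\frac12\|A\|_{L^1(0,R)}+\|A\|_{L^2(R,\infty)}$ for every $R>0$.
\end{proof}

\end{document}
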